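# Classification of polynomials whose zeros satisfy generalized Stieltjes relations

Claude

*Autonomous unpublished manuscript*

## Abstract

Kudryashov and Demina found relations for the zeros of special polynomials of the second, third and fourth Painlevé equations. These express the sums of inverse squares and inverse cubes of the differences of zeros through the zero itself and the sum of inverse first powers. We determine all polynomials whose zeros satisfy two such relations with arbitrary rational coefficients. They form four classes: Heine–Stieltjes polynomials, quadratic forms in solutions of linear systems of rank two, polynomials of elliptic type, and polynomials associated with algebraic solutions of the Painlevé equations II–VI. For polynomial right-hand sides of degree at most $d$ and at least $4d-3$ zeros the list is explicit. Apart from solutions of Stieltjes systems, it contains only the Yablonskii–Vorob'ev, generalized Hermite and generalized Okamoto polynomials.

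## 1 Introduction

Let $Q$ be a polynomial with distinct zeros $z_1,\dots,z_N$ of multiplicities $e_1,\dots,e_N$. Put
$$
w=\frac{Q'}{Q},\qquad S_m=S_m(z_j)=\sum_{k\ne j}\frac{e_k}{(z_j-z_k)^m}.
$$
The oldest relation for these sums is due to Stieltjes [1]: the system $S_1=z_j$ determines the zeros of the Hermite polynomial. Higher sums for the classical polynomials were evaluated in [2].

Kudryashov and Demina [3] obtained such relations for polynomials associated with the Painlevé equations. In our sign convention, their relations for the Yablonskii–Vorob'ev, generalized Okamoto and generalized Hermite polynomials include, respectively,
$$
(S_2,S_3)=\Big(-\frac{z_j}{12},\,0\Big),\qquad \Big(\frac{z_j^2}{9},\,\frac{z_j}{18}\Big),\qquad \Big(\frac{2(m-n)-z_j^2}{3},\,\frac{z_j}{2}\Big).\tag{1.1}
$$
For the Umemura and Ohyama polynomials the sum $S_1$ appears as well. In every case treated in [3] the relations have the form
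$$
S_2=a_0(z_j)+a_1(z_j)S_1,\qquad S_3=b_0(z_j)+b_1(z_j)S_1,\tag{1.2}
$$
with rational coefficients of degree at most four, however large $N$ is.

These are necessary conditions, derived one family at a time. Converse results are known for a single relation with a prescribed right-hand side. The equation $S_3=0$ leads to the Adler–Moser polynomials [4], and $S_3=z_j/2$ to Wronskians of Hermite polynomials [5]. Veselov [6] characterized rational solutions of the fourth Painlevé hierarchy by Stieltjes relations for integer charges; see also [7]. Systems $S_1=r(z_j)$ were recently studied in [8, 9].

Here we treat the coefficients of (1.2) as unknown and find all polynomials for which such relations exist. To our knowledge this problem has not been solved before.

**Definition.** $Q$ *satisfies relations of degree $d$* if there are rational functions $a_0,a_1,b_0,b_1$ of degree at most $d$ such that, with at most $d$ exceptions, every $z_j$ is a simple zero, is not a pole of these functions, and obeys (1.2).

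The Painlevé equations enter through the master equation of Cosgrove and Scoufis [10],
$$
f^2\sigma_{tt}^2+4P(t\sigma_t-\sigma,\sigma_t)=0,\qquad P(X,Y)=Y^3f(X/Y)+Y^2g(X/Y)+Yh(X/Y)+\theta .\tag{1.3}
$$
Here $f,g,h$ are polynomials in $t$ of degrees at most $3,2,1$, and $\theta$ is a constant. We call the following the *Painlevé cases*; in them (1.3) is the sigma form of the equation indicated.

- $f=t(t-1)$: $\mathrm P_{\rm VI}$.
- $f=t$ and $g=g_2t^2$, with $g_2,h,\theta$ not all zero: $\mathrm P_{\rm V}$ if $g_2\neq0$, and $\mathrm P_{\rm III}$ otherwise.
- $f=1$ and $\deg g=2$ or $1$: $\mathrm P_{\rm IV}$ or $\mathrm P_{\rm II}$.

The *height* of an algebraic function is the number of its poles on its Riemann surface divided by the number of sheets. For a rational function it is the degree. Primes denote $d/dz$.

**Theorem 1.** *There is an absolute constant $C$ with the following property for all $d\ge1$. If $Q$ satisfies relations of degree $d$, then it belongs to one of the classes below, with data of height at most $Cd$. Conversely, if $Q$ belongs to one of these classes with data of height at most $d$, then it satisfies relations of degree $Cd$.*

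*(i) $Q''-2rQ'+qQ=0$. The data are the rational functions $r,q$.*

*(ii) $Q=\alpha_0y_1^2+\alpha_1y_1y_2+\alpha_2y_2^2$, where $\alpha_1^2\ne4\alpha_0\alpha_2$ and $y=(y_1,y_2)^T$ solves $y'=\Omega y$. The data are the $\alpha_i$ and the entries of $\Omega$, all rational.*

*(iii) For a nonconstant local analytic function $t(z)$ and constants with $\gamma_2^3\ne27\gamma_3^2$,*
$$
w'-\frac{t''}{t'}\,w+\mu=-t'^2\,\wp(t;\gamma_2,\gamma_3).\tag{1.4}
$$
*The data are $\mu$, $\gamma_2t'^4$ and $\gamma_3t'^6$, all rational in $z$.*

*(iv) There are a nonconstant algebraic function $t(z)$ with at most six branches and $\rho\in\mathbb C(z,t)$ such that*
$$
\sigma=\frac{f(t)}{t'}\,w+\rho\tag{1.5}
$$
*solves (1.3) in one of the Painlevé cases, with $\sigma_{tt}\not\equiv0$. The data are $t$ and $\rho$.*

The bound does not depend on $N$, so the theorem is informative whenever $N$ exceeds a fixed multiple of $d$. In class (iv), $\sigma$ is an algebraic function of $t$. We do not compute $C$. For relations of the form (1.1) we obtain an explicit threshold and an explicit list.

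**Theorem 2.** *Let $d\ge2$, and let all zeros of $Q$ be simple, with $N\ge4d-3$. There exist polynomials $a,b$ with $\deg a\le d$, $\deg b\le d-1$ and*
$$
S_2=a(z_j),\qquad S_3=b(z_j)\qquad(j=1,\dots,N)\tag{1.6}
$$
*if and only if one of the following holds.*

*(a) $S_1=r(z_j)$ for all $j$, where $r$ is a polynomial of degree at most $d/2$.*

*(b) Up to a constant factor and an affine change of $z$, $Q$ is a Yablonskii–Vorob'ev, generalized Hermite or generalized Okamoto polynomial.*

Our starting point is the observation of [3] that the $S_m$ are Laurent coefficients of $w$. It leads to an equation of Chazy's class I. Those equations of this class that have the Painlevé property were reduced to (1.3) in [10, 11, 12], and the normal form used below comes from that work. We do not assume the Painlevé property. We have a single rational solution, and we combine the compatibility condition with a count of its poles, an idea familiar from the value distribution theory of differential equations [13, 14]. The main new steps are the analysis of the case where the Painlevé test fails, and the proof that the reducing transformation is algebraic of height $O(d)$ in the Painlevé cases.

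Section 2 describes the method. Sections 3, 4 and 5 prove Theorem 1 and give examples, including relations for the fifth and sixth Painlevé equations. Section 6 proves Theorem 2.

## 2 Method applied

Below, "bounded" and $O(\cdot)$ refer to absolute constants. An algebraic function with a bounded number of branches is *small* if its height is $O(d)$. By the elementary inequalities for heights, smallness is preserved by arithmetic operations, differentiation and conjugation. Roots of a nonzero polynomial of bounded degree with small coefficients are also small. We use only a bounded number of these operations. A nonzero small rational function has $O(d)$ zeros and poles. *Almost all* zeros of $Q$ means all but $O(d)$ of them.

Put $v=w'+w^2=Q''/Q$. Near a simple zero, with $x=z-z_j$,
$$
\begin{aligned}
w&=x^{-1}+S_1-S_2x+S_3x^2+O(x^3),\\
v&=2S_1x^{-1}+(S_1^2-3S_2)+(4S_3-2S_1S_2)x+O(x^2).
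\end{aligned}\tag{2.1}
$$

**Lemma 1.** *Let $R$ be a polynomial of bounded degree in $w,w',w'',w'''$ with small rational coefficients. If $R$ is regular at almost all zeros of $Q$, then $R$ is a small function of $z$. More generally, suppose that at almost all zeros $R$ has at most a simple pole with residue $\lambda_0(z_j)+\lambda_1(z_j)S_1$, where $\lambda_0,\lambda_1$ are small and rational. Then $R-\lambda_0w-\frac12\lambda_1v$ is small.*

*Proof.* In the first case $R$ has $O(d)$ distinct poles. The function $w$ has only simple poles and vanishes at infinity. Hence the order of each pole of $R$ exceeds the largest pole order of the coefficients there by a bounded amount. Summing gives $\deg R=O(d)$. The second statement follows from the first and (2.1). ∎

Consider the equation
$$
\mathcal E[w]:=w'''+6w'^2+\kappa_1(w''+2ww')+\kappa_2(w'+w^2)+\kappa_3w'+\kappa_4w+\kappa_5=0.\tag{2.2}
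$$

**Lemma 2.** *If $Q$ satisfies relations of degree $d$, then $w$ solves (2.2) with small rational $\kappa_i$. If $w$ solves (2.2) with small algebraic $\kappa_i$, then $Q$ satisfies relations of degree $O(d)$.*

*Proof.* By (2.1), at a simple zero
$$
w'''+6w'^2=12S_2x^{-2}-24S_3x^{-1}+O(1),\qquad w''+2ww'=-2S_1x^{-2}+O(1).
$$
If the $\kappa_i$ are regular there, $\mathcal E[w]$ is therefore regular exactly when
$$
12S_2=2\kappa_1S_1+\kappa_3,\qquad 24S_3=2(\kappa_2-\kappa_1')S_1+\kappa_4-\kappa_3'.\tag{2.3}
$$
Given (1.2), take
$$
\kappa_1=6a_1,\quad \kappa_2=12b_1+6a_1',\quad \kappa_3=12a_0,\quad \kappa_4=24b_0+12a_0'.
$$
Lemma 1 then supplies $\kappa_5$.

Conversely, averaging (2.2) over the conjugates of its coefficients makes them rational and keeps them small. At a zero of multiplicity $e$ where they are regular, the term $x^{-4}$ gives $6e(e-1)=0$. The zero is thus simple, and (2.3) holds. ∎

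In particular, all further relations that [3] derives from Laurent expansions are consequences of the two relations (1.2).

We next bring (2.2) to normal form. For arbitrary analytic functions $f,g,h$ of $t$ put
$$
\mathcal M[\sigma]=f^2\sigma_{ttt}+ff_t\sigma_{tt}+6f\sigma_t^2-4f_t\sigma\sigma_t+f_{tt}\sigma^2+4g\sigma_t-2g_t\sigma+2h .
$$

**Lemma 3.** *Near any point where the $\kappa_i$ are regular, there are analytic functions $t,\rho,f,g,h$, with $t'$ and $f$ nowhere zero, such that the substitution (1.5) gives, identically in $w$,*
$$
\mathcal M[\sigma]=f^3t'^{-4}\,\mathcal E[w].\tag{2.4}
$$
*Moreover,*
$$
\kappa_1=4t'\frac{f_t}{f}-6\frac{t''}{t'},\qquad \Delta:=\kappa_2-\frac{\kappa_1^2}{6}=t'^2\Big(\frac{f_{tt}}{f}-\frac{2f_t^2}{3f^2}\Big).\tag{2.5}
$$

*Proof.* Substitute $\sigma_0=fw/t'$ into the first five terms of $\mathcal M$ and multiply by $t'^4/f^3$. The result has the form (2.2), with $\kappa_1,\kappa_2$ given by (2.5). In terms of $L=t'f_t/f$, equations (2.5) read
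$$
L'-\tfrac13L^2+\tfrac16\kappa_1L=\Delta,\qquad t''/t'=(4L-\kappa_1)/6.
$$
They can be solved locally for $L$, then for $t$, and then for $f$.

With this choice, $f^3t'^{-4}\mathcal E[w]$ consists of those five terms and a remainder $p_1\partial_t\sigma_0+p_2\sigma_0+p_3$. The shift $\sigma_0=\sigma-\rho$ preserves this form and changes $p_2+\frac12\partial_tp_1$ by $-6f\rho_{tt}$. Choose $\rho$ to make that combination vanish, and put $g=p_1/4$, $h=p_3/2$ with the new coefficients. ∎

Define
$$
I=f^2\sigma_{tt}^2+4\Big(f\sigma_t^3-f_t\sigma\sigma_t^2+\tfrac12f_{tt}\sigma^2\sigma_t-\tfrac16f_{ttt}\sigma^3+g\sigma_t^2-g_t\sigma\sigma_t+\tfrac12g_{tt}\sigma^2+h\sigma_t-h_t\sigma\Big).
$$
Differentiation gives the identity
$$
I_t=2\sigma_{tt}\,\mathcal M[\sigma]-\tfrac23\big(f_{tttt}\,\sigma^3-3g_{ttt}\,\sigma^2+6h_{tt}\,\sigma\big).\tag{2.6}
$$

Now substitute $w=x^{-1}+c+\sum_{m\ge1}u_mx^m$, with $x=z-z_0$, into $\mathcal E$. The coefficient of $x^{m-3}$ is $m(m+2)(m-5)u_m$ plus terms involving only earlier coefficients. Thus $u_1,\dots,u_4$ can be chosen uniquely so that
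$$
\mathcal E[w]=\Phi(z_0,c)\,x^2+O(x^3).
$$
Here $\Phi$ is a universal polynomial in $c$, the $\kappa_i$ and their derivatives. Its coefficients as a polynomial in $c$ are therefore small rational functions. Since $Q'/Q$ is an actual solution,
$$
\Phi(z_j,S_1)=0\quad\text{at almost all zeros of }Q.\tag{2.7}
$$

**Lemma 4.** *The degree of $\Phi$ in $c$ is at most two. If $\Phi\equiv0$, then $f,g,h$ are polynomials of degrees at most $3,2,1$, and $\sigma$ satisfies (1.3) for some constant $\theta$.*

*Proof.* The series above corresponds to
$$
\sigma=\frac{f(t_0)}{t-t_0}+\hat c+\hat u\,(t-t_0)+\cdots,
$$
where $\hat c$ is a nonconstant affine function of $c$. The coefficient $\hat u$ is also affine in $c$, by (2.3). The residue of $I_t$ vanishes, so (2.4) and (2.6) give
$$
6f^4t'^{-6}\,\Phi=\operatorname{Res}_{t_0}\big(f_{tttt}\sigma^3-3g_{ttt}\sigma^2+6h_{tt}\sigma\big).
$$
The right side has degree at most two in $\hat c$, and the coefficient of $\hat c^2$ is $3ff_{tttt}$. If $f_{tttt}\equiv0$, the right side equals
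$$
-6fg_{ttt}\,\hat c-3f^2g_{tttt}+6fh_{tt}.\tag{2.8}
$$
Hence $\Phi\equiv0$ forces $f_{tttt}=g_{ttt}=h_{tt}=0$. Then $I$ is constant by (2.6), and by Taylor's formula $I=-4\theta$ is equation (1.3). ∎

If $N=O(d)$, then $w$ is small and $Q$ lies in class (i) with $r=0$, $q=-v$. In the direct part of Theorem 1 we may therefore assume that $N$ exceeds a sufficiently large multiple of $d$. Then $w$, which has degree $N$, is not small. By (2.7), $\Phi$ cannot be a nonzero function of $z$ alone. Three cases remain: $\deg_c\Phi=1$, $\deg_c\Phi=2$ and $\Phi\equiv0$.

## 3 Relations for the zeros of the Heine–Stieltjes polynomials

Let $\deg_c\Phi=1$. By (2.7), $S_1=r(z_j)$ at almost all zeros, with $r$ small and rational. By Lemma 1, $q=2rw-v$ is small. Thus $Q$ belongs to class (i).

Conversely, let $Q''-2rQ'+qQ=0$. A zero of $Q$ at which $r$ and $q$ are regular is simple. Inserting (2.1) into $v-2rw+q=0$ gives, at such a zero,
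$$
S_1=r,\qquad 3S_2=q-r^2-2r',\qquad 4S_3=r''+2rr'-q'.\tag{3.1}
$$
These are relations of degree $O(d)$. For the Hermite polynomial $H_n$ we have $r=z$ and $q=2n$, and (3.1) gives the classical formulas $S_2=(2n-2-z_j^2)/3$ and $S_3=z_j/2$.

## 4 Relations for the zeros of quadratic forms

Let $\deg_c\Phi=2$. At almost all zeros we have
$$
S_1^2=\phi_1S_1+\phi_0,\tag{4.1}
$$
with small rational $\phi_0,\phi_1$. By (2.1) and (4.1), the functions
$$
Q'''/Q=v'+vw,\qquad v^2-2\phi_1vw-4\phi_0w^2
$$
have at most simple poles there. Their residues are polynomials in $S_1,S_2$ with small coefficients, and (1.2) and (4.1) reduce them to affine functions of $S_1$. Lemma 1 now gives two equations with small rational coefficients. The first expresses $Q'''$ linearly through $Q,Q',Q''$. The second is
$$
G(Q,Q',Q'')=0,
$$
where $G$ is a quadratic form in which $Q''^2$ has coefficient one.

If $G$ is degenerate, it is a product of two linear forms, monic in $Q''$, with small algebraic coefficients. One of them vanishes at $(Q,Q',Q'')$. Averaging it over conjugates puts $Q$ in class (i).

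Suppose $G$ is nondegenerate. We use Tsen's argument to find a small isotropic vector. Clear denominators, so that the coefficients of $G$ are polynomials of degree at most $D=O(d)$. An isotropic vector with polynomial entries of degree at most $D$ has $3D+3$ unknown coefficients, subject to $3D+1$ homogeneous equations. A nonzero solution therefore exists.

Completing this vector to a suitable basis, we obtain an invertible matrix $T$ with small rational entries such that $(Q,Q',Q'')^T=T(\xi_0,\xi_1,\xi_2)^T$ and
$$
\xi_0\xi_2=\xi_1^2,\qquad \xi_i'=\sum_{k=0}^2m_{ik}\xi_k .\tag{4.2}
$$
The $m_{ik}$ are small and rational, by the linear equation for $Q'''$.

Since $w$ is not small, $\xi_0\ne0$ and $\eta=\xi_1/\xi_0$ is not small. Put $m_i(\eta)=\sum_km_{ik}\eta^k$. Differentiating the first equation in (4.2) gives
$$
m_2(\eta)-2\eta\,m_1(\eta)+\eta^2m_0(\eta)=0.
$$
All coefficients of this quartic must vanish, because $\eta$ is not small. In particular $m_{02}=0$ and $m_{01}=2m_{12}$. It follows that $y_1=\sqrt{\xi_0}$ and $y_2=\eta y_1$ satisfy
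$$
y_1'=\tfrac12m_{00}y_1+\tfrac12m_{01}y_2,\qquad y_2'=m_{10}y_1+\big(m_{11}-\tfrac12m_{00}\big)y_2 .
$$
The first row of $T$ expresses $Q$ as a quadratic form in $y_1,y_2$.

The functions $y_1,y_2$ continue analytically to almost all zeros of $Q$. If the form had zero discriminant, almost all zeros would be multiple, contrary to assumption. Thus $Q$ belongs to class (ii).

Conversely, let $Q$ be in class (ii). Differentiating by means of the system gives binary quadratic forms $F_0,F_1,F_2$, with small coefficients, such that $Q^{(i)}=F_i(y)$. If they are linearly dependent over $\mathbb C(z)$, then $Q$ is in class (i) with small data, and Section 3 applies.

Otherwise they form a basis of the binary quadratic forms. Then $Q'''$ and $Q''''$ are linear combinations of $Q,Q',Q''$ with small coefficients. Also, $(F_0:F_1:F_2)$ parametrizes a conic $G=0$ with small coefficients.

The coefficient of $F_2^2$ in $G$ is nonzero. If it vanished, $F_0$ and $F_1$ would have a common linear factor $l$ over the algebraic closure. Write $F_0=l\tilde l$; the factors are not proportional, since the discriminant is nonzero. From $F_1=l'\tilde l+l\tilde l'$ we would get $l\mid l'$, and hence $l\mid F_2$. This is impossible for a basis.

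We can therefore eliminate $Q''^2$ from
$$
Q^2(w'''+6w'^2)=QQ''''-4Q'Q'''+3Q''^2 .
$$
What remains is a combination of $Q'Q''$, $Q'^2$, $QQ''$, $QQ'$ and $Q^2$. These lie in the span of
$$
Q^2(w''+2ww')=QQ'''-Q'Q'',\qquad Q^2v,\qquad Q^2w',\qquad Q^2w,\qquad Q^2 .
$$
Hence (2.2) holds with small coefficients, and Lemma 2 applies.

An example is $Q=H_nH_n'$. Here $S_1=3z_j$ at the zeros of $H_n$ and $S_1=z_j$ at the zeros of $H_n'$. These polynomials satisfy relations of bounded degree, but by (3.1) they do not belong to class (i) with bounded data.

## 5 Relations for the zeros of polynomials associated with the Painlevé equations and elliptic functions

Let $\Phi\equiv0$. Apply Lemmas 3 and 4 near a zero of $Q$ at which the $\kappa_i$ are regular. Then $\sigma$ has a pole and solves (1.3).

We use the gauge freedom of (1.3) [10]. For $\alpha\delta-\beta\gamma=1$, the change
$$
t=\frac{\alpha\tilde t+\beta}{\gamma\tilde t+\delta},\qquad \tilde\sigma=(\gamma\tilde t+\delta)\sigma,\qquad \tilde f=(\gamma\tilde t+\delta)^3f
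$$
preserves $f\sigma_{tt}$ and acts linearly on $(X,Y)=(t\sigma_t-\sigma,\sigma_t)$. Adding a linear function to $\sigma$ translates $(X,Y)$. One may also multiply $\sigma$ and $f$ by the same constant. These operations preserve the form of (1.3), (1.5) and (2.4). According to the multiplicities of the roots of the cubic part of $P$, we may thus assume that $f$ is $t(t-1)$, $t$ or $1$.

So far $t$ and $\rho$ are only local analytic functions. We must determine their global nature.

### The case $f=t(t-1)$

From (2.5),
$$
\frac{(\Delta'+\kappa_1\Delta/3)^2}{\Delta^3}=-\frac{(t+1)^2(t-2)^2(2t-1)^2}{6(t^2-t+1)^3}.
$$
The left side is small and rational. So $t$ is a small algebraic function with at most six branches.

Put $s=\rho t'/f$. Then $\mathcal E[w]=\mathcal E^0[w+s]$, where $\mathcal E^0[w]=t'^4f^{-3}\mathcal M[fw/t']$ has small coefficients $\kappa_i^0\in\mathbb C(z,t)$. Comparing coefficients gives
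$$
\kappa_3-\kappa_3^0=12s'+2\kappa_1s,\qquad \kappa_4-\kappa_4^0=2\kappa_1s'+2\kappa_2s .
$$
Hence $2\Delta s=\kappa_4-\kappa_4^0-\kappa_1(\kappa_3-\kappa_3^0)/6$. Since $\Delta\ne0$, the function $\rho$ is small and lies in $\mathbb C(z,t)$. Thus $Q$ belongs to class (iv).

### The case $f=t$

A translation of $(X,Y)$ gives $g=g_2t^2$. Write $h=h_1t+h_0$. By (2.5),
$$
\Delta=-\tfrac23(t'/t)^2,\qquad \kappa_1+3\Delta'/\Delta=-2t'/t .
$$
So $\lambda=t/t'$ is small and rational. Let a dot denote $t\,d/dt=\lambda\,d/dz$. Then $\sigma=\lambda w+\rho$, and (2.4) becomes
$$
\lambda^4\mathcal E[w]=\dddot\sigma-2\ddot\sigma+\dot\sigma+6\dot\sigma^2-4\sigma\dot\sigma+4g_2t^2(\dot\sigma-\sigma)+2h_1t^2+2h_0t .
$$
As a differential polynomial in $W=\lambda w$, the left side has small rational coefficients. The coefficients of $W$ and $\dot W$ show that
$$
E_1=\dot\rho+g_2t^2,\qquad E_2=3\dot\rho-\rho+g_2t^2
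$$
are small and rational. Now $3E_1-E_2=\rho+2g_2t^2$, and its dot derivative minus $E_1$ equals $3g_2t^2$. Hence $g_2t^2$ and $\rho$ are small and rational. The free term shows the same for $h_1t^2+h_0t$. Taking its dot derivative, we get the same for $h_1t^2$ and $h_0t$ separately.

Equation (1.3), multiplied by $t^2$, reads
$$
(\ddot\sigma-\dot\sigma)^2+4(\dot\sigma-\sigma)\dot\sigma^2+4g_2t^2(\dot\sigma-\sigma)^2+4h_1t^2(\dot\sigma-\sigma)+4h_0t\dot\sigma=-4\theta t^2 .\tag{5.1}
$$
The left side is a differential polynomial in $w$ with small rational coefficients. The right side solves $y'=2y/\lambda$, so it is regular at almost all zeros of $Q$. By Lemma 1, $\theta t^2$ is small and rational.

If one of $g_2,h_1,h_0,\theta$ is nonzero, then $t^2$ is small and rational, and $Q$ belongs to class (iv).

If all four vanish, put $\xi=(\dot\sigma-\ddot\sigma)/(2\dot\sigma)$. Then (5.1) says $\xi^2=\sigma-\dot\sigma$, which is nonzero because $\sigma$ has a pole. Differentiating gives $\dot\xi=\dot\sigma$. Therefore
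$$
\dot\sigma+(\sigma+\mathrm{const})^2=\sigma .
$$
This equation expresses $w'+w^2$ linearly through $w$ with small coefficients, so $Q$ belongs to class (i).

### The case $f=1$

Here $t''/t'=-\kappa_1/6$ is small and rational. Say that $\phi$ has *weight $m$* if $\phi\,t'^m$ is a small rational function of $z$. Then $\phi_t$ has weight $m+1$, and weights add under multiplication.

Put $W=w/t'$, $\nu=\rho_t+g/3$ and $\chi=h-g_t\rho-g^2/3$. We have
$$
\mathcal M[W+\rho]=W_{ttt}+6W_t^2+12\nu W_t-2g_tW+\big(\nu_{tt}-\tfrac13g_{tt}+6\nu^2+2\chi\big).
$$
The expression $t'^4(W_{ttt}+6W_t^2)$ is a differential polynomial in $w$ with small rational coefficients. So (2.4) shows that $\nu$, $g_t$ and $\chi$ have weights $2$, $3$ and $4$.

*Suppose $\deg g=2$.* Then $g_t^4/g_{tt}^3$ has weight zero. So $t$ is small, with at most four branches.

*Suppose $\deg g=1$.* Then $t'^3$ is small and rational. The identity $\chi_t=h_t-g_t\nu-gg_t/3$ shows that $g(t)$, and hence $t$, is a small element of $\mathbb C(z,t')$. So $t$ has at most three branches.

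In both cases $\rho=(h-g^2/3-\chi)/g_t$ is a small element of $\mathbb C(z,t)$, and $Q$ belongs to class (iv).

*Suppose $g$ is constant.* Adding a linear function to $\sigma$ makes $g=0$. Then $h=\chi$ has weight $4$, and $u=-\sigma_t$ satisfies
$$
u_{tt}=6u^2+2h,\qquad -ut'^2=w'-\frac{t''}{t'}w+\mu,\tag{5.2}
$$
where $\mu=\nu t'^2$ is small and rational.

If $h_t\neq0$, then $h^5/h_t^4$ has weight zero and $t$ is algebraic. Thus $u$ is an algebraic solution of the first Painlevé equation. This is impossible, because all solutions of that equation are transcendental meromorphic functions [13].

Hence $h$ is constant, and $u_t^2=4u^3-\gamma_2u-\gamma_3$ with $\gamma_2=-4h$ of weight $4$. By (5.2), $\gamma_3t'^6$ is a differential polynomial in $w$ with small rational coefficients. It solves $y'=-\kappa_1y$, so it is regular at almost all zeros. By Lemma 1 it is small.

If $\gamma_2^3\ne27\gamma_3^2$, then $u=\wp(t)$ after a translation of $t$, and $Q$ belongs to class (iii).

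Otherwise $u_t^2=4(u-\epsilon)^2(u+2\epsilon)$. Here $\epsilon=0$ or $\epsilon=-3\gamma_3/(2\gamma_2)$, so $\epsilon$ has weight $2$. The rational function $U=(u-\epsilon)t'^2$ satisfies
$$
\Big(\frac{U'}{2U}-\frac{t''}{t'}\Big)^2=-w'+\frac{t''}{t'}w-\mu+2\epsilon t'^2 .\tag{5.3}
$$
Consider $\omega=w+U'/(2U)$. It has only simple poles and vanishes at infinity. By (5.3), it has only $O(d)$ poles outside the zeros of $Q$. At almost all zeros $U$ has a double pole, so $\omega$ is regular there. Hence $\omega$ is small. Substituting $U'/(2U)=\omega-w$ into (5.3) puts $Q$ in class (i).

This completes the direct part of Theorem 1.

### The converse and examples

In class (iv), differentiating (1.3) gives $\mathcal M[\sigma]=0$. Through (1.5), this is an equation (2.2) with small algebraic coefficients. In class (iii), $t''/t'$ is small and rational, and substituting (1.4) into $\wp_{tt}=6\wp^2-\gamma_2/2$ again gives (2.2) with small coefficients. Lemma 2 applies in both cases. Theorem 1 is proved. ∎

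The relations are easy to write down when $t=z$. Let $\sigma=f(z)(w+s)$ solve (1.3), and put
$$
T_1=S_1+s,\qquad T_2=S_2-s',\qquad T_3=S_3+s''/2 .
$$
At every zero where $f\ne0$ and $s$ is regular, (2.3) becomes
$$
\begin{aligned}
6f^2T_2&=4ff'T_1+ff''+2g,\\
24f^3T_3&=6f(2f'^2-ff'')T_1-f^2f'''+3ff'f''+12f'g-6fg'.
\end{aligned}\tag{5.4}
$$
For $f=1$, the corresponding local expansions of tau functions are studied in [15]. The choices $f=z$ and $f=z(z-1)$ give the relations for the fifth and sixth Painlevé equations, which are not treated in [3]. The Umemura and Ohyama polynomials of [3] correspond to $f=t$, with $t$ proportional to $z^2$ and $z^6$.

Class (iii) contains the elliptic division polynomials $\psi_n$ with $n$ odd. For $z=\wp(\zeta)$ one has the classical identity
$$
\frac{d^2}{d\zeta^2}\log\psi_n=n^2\big(\wp(\zeta)-\wp(n\zeta)\big).
$$
This is (1.4) with $t=n\zeta$ and $\mu=-n^2z/(4z^3-\gamma_2z-\gamma_3)$. The heights of the data do not depend on $n$.

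## 6 Relations for the zeros of the Yablonskii–Vorob'ev, generalized Hermite and generalized Okamoto polynomials

We now prove Theorem 2. In case (b), relations (1.6) follow from (1.1), since affine changes of $z$ preserve their form. In case (a), $q=2rw-v$ is a polynomial of degree less than $\deg r$, and (3.1) gives (1.6) with the required degrees.

Conversely, assume (1.6). The proof of Lemma 2 gives (2.2) with
$$
\kappa_1=\kappa_2=0,\qquad \kappa_3=12a,\qquad \kappa_4=12a'+24b .
$$
The function $\kappa_5$ has no finite poles, so it is a polynomial, of degree at most $d-2$. In Lemma 3 we can take $t=z$, $f=1$, and polynomials $g,\rho,h$ with
$$
g'=-\kappa_4/2,\qquad \rho'=a-g/3,\qquad 2h=\kappa_5-\rho'''-6\rho'^2-4g\rho'+2g'\rho .
$$
Their degrees are at most $d$, $d+1$ and $2d$. The residue (2.8), with $\hat c=S_1+\rho$, vanishes at every zero. Therefore
$$
A(z_j)S_1=B(z_j),\qquad A=g''',\qquad B=h''-g'''\rho-\tfrac12g'''' ,\tag{6.1}
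$$
where $\deg A\le d-3$ and $\deg B\le2d-2$.

**Suppose $A\not\equiv0$.** By (6.1), $V=2Bw-Av$ is a polynomial, of degree at most $2d-3$. The constant term of $Av-2Bw+V=0$ at $z_j$ is
$$
A(S_1^2-3S_2)+2A'S_1-2BS_1-2B'+V=0 .
$$
Multiply by $A$ and use (6.1) and (1.6). We find that the polynomial
$$
AV-B^2-3A^2a+2A'B-2AB'
$$
vanishes at all $N$ zeros. Its degree is at most $4d-4<N$, so it vanishes identically. With $r=B/A$ and $q=V/A$ we obtain
$$
Q''-2rQ'+qQ=0,\qquad 3a=q-r^2-2r' .\tag{6.2}
$$
At infinity $q=O(|r/z|+|z|^{-2})$, so the second equation gives $r=O(|z|^{d/2})$.

At zeros of $Q$ where $A\ne0$, (3.1) and (6.2) give $r''+3a'+4b=0$. At the remaining zeros $A=B=0$ by (6.1), and there the polynomial
$$
A^3r''=A^2B''-2AA'B'-AA''B+2A'^2B
$$
vanishes. Thus $A^3(r''+3a'+4b)$ is a polynomial that vanishes at all $N$ zeros. Its degree is at most $4d-10$, so it is identically zero.

The rational function $r$ therefore has a polynomial second derivative, and so is a polynomial. Its degree is at most $d/2$. By (6.2), $q$ is also a polynomial and $S_1=r(z_j)$ for all $j$. This is case (a).

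**Suppose $A\equiv0$.** Then $h''$ has degree at most $2d-2$ and vanishes at $N$ points, so $h''\equiv0$. By (2.6), $\sigma=w+\rho$ is a rational solution of (1.3) with $f=1$. Its finite poles are exactly the zeros of $Q$.

If $g$ is constant, $u=-\sigma'-g/3$ is a rational solution of $u''=6u^2+\ell(z)$ with $\deg\ell\le1$. For $\deg\ell=1$ there is no such solution. For constant $\ell$, a solution with a pole is a Weierstrass function or a degeneration of one, and the only rational one is $(z-z_0)^{-2}$. This contradicts $N\ge5$.

Hence $\deg g$ is $1$ or $2$. After an affine change of $z$, a rescaling of $\sigma$ and the addition of a linear function, (1.3) is Okamoto's equation for the Hamiltonian of $\mathrm P_{\rm II}$ or $\mathrm P_{\rm IV}$. We use two published facts.

1. Solutions of this equation with $\sigma''\not\equiv0$ correspond birationally to solutions of the Hamiltonian system, and the poles of $\sigma$ are the zeros of the tau function [16].
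2. Up to the exponential of a polynomial, the tau functions of the rational solutions are the Yablonskii–Vorob'ev polynomials for $\mathrm P_{\rm II}$, and the generalized Hermite or generalized Okamoto polynomials for $\mathrm P_{\rm IV}$ [16, 17, 18].

These polynomials have simple zeros, so we are in case (b). Theorem 2 is proved. ∎

A threshold growing linearly with $d$ is necessary. For $Q=z^N-1$,
$$
S_1=\frac{N-1}{2}z_j^{N-1},\qquad S_2=\frac{(N-1)(5-N)}{12}z_j^{N-2},\qquad S_3=\frac{(N-1)(3-N)}{8}z_j^{N-3}.
$$
For $N=d+2\ge6$ these satisfy (1.6). A polynomial of degree less than $N$ is determined by its values at the zeros, so $Q$ falls under neither (a) nor (b). We do not know the least possible threshold, which lies between $d+3$ and $4d-3$ for $d\ge4$.

## 7 Conclusion

We have found all polynomials whose zeros satisfy two generalized Stieltjes relations of the form (1.2). The families of Kudryashov and Demina lie in a single class, which comes from algebraic solutions of the Painlevé equations and includes the fifth and sixth equations. Every other such polynomial comes from a linear equation of second order, a quadratic form in solutions of a linear system of rank two, or an elliptic function. In all four classes the degree of the relations and the height of the data bound each other linearly, independently of the number of zeros. For polynomial right-hand sides and $N\ge4d-3$, the three families in (1.1) are the only solutions that do not already satisfy a Stieltjes relation of first order.

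## References

[1] T. J. Stieltjes, Sur quelques théorèmes d'algèbre, C. R. Acad. Sci. Paris 100 (1885) 439–440.

[2] S. Ahmed, M. Bruschi, F. Calogero, M. A. Olshanetsky, A. M. Perelomov, Properties of the zeros of the classical polynomials and of the Bessel functions, Nuovo Cimento B 49 (1979) 173–199.

[3] N. A. Kudryashov, M. V. Demina, Relations for zeros of special polynomials associated to the Painlevé equations, arXiv:nlin/0610058.

[4] H. Airault, H. P. McKean, J. Moser, Rational and elliptic solutions of the Korteweg–de Vries equation and a related many-body problem, Comm. Pure Appl. Math. 30 (1977) 95–148.

[5] A. A. Oblomkov, Monodromy-free Schrödinger operators with quadratically increasing potentials, Theoret. Math. Phys. 121 (1999) 1574–1584.

[6] A. P. Veselov, On Stieltjes relations, Painlevé-IV hierarchy and complex monodromy, J. Phys. A 34 (2001) 3511–3519.

[7] P. A. Clarkson, Vortices and polynomials, Stud. Appl. Math. 123 (2009) 37–62.

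[8] M. Bertola, E. Chavez-Heredia, T. Grava, The Stieltjes–Fekete problem and degenerate orthogonal polynomials, arXiv:2206.06861.

[9] D. Masoero, B. Shapiro, A generalized Stieltjes system with polynomial source, arXiv:2606.15916.

[10] C. M. Cosgrove, G. Scoufis, Painlevé classification of a class of differential equations of the second order and second degree, Stud. Appl. Math. 88 (1993) 25–87.

[11] J. Chazy, Sur les équations différentielles du troisième ordre et d'ordre supérieur dont l'intégrale générale a ses points critiques fixes, Acta Math. 34 (1911) 317–385.

[12] C. M. Cosgrove, Chazy classes IX–XI of third-order differential equations, Stud. Appl. Math. 104 (2000) 171–228.

[13] V. I. Gromak, I. Laine, S. Shimomura, Painlevé Differential Equations in the Complex Plane, de Gruyter, Berlin, 2002.

[14] R. Halburd, J. Wang, All admissible meromorphic solutions of Hayman's equation, Int. Math. Res. Not. (2015) 8890–8902.

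[15] A. N. W. Hone, F. Zullo, Hirota bilinear equations for Painlevé transcendents, arXiv:1706.02341.

[16] K. Okamoto, Studies on the Painlevé equations III. Second and fourth Painlevé equations, Math. Ann. 275 (1986) 221–255.

[17] Y. Murata, Rational solutions of the second and the fourth Painlevé equations, Funkcial. Ekvac. 28 (1985) 1–32.

[18] M. Noumi, Y. Yamada, Symmetries in the fourth Painlevé equation and Okamoto polynomials, Nagoya Math. J. 153 (1999) 53–86.
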